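\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Lemma}{\textsc{Lemma}}
\newtheorem{Prop}{\textsc{Proposition}}
\newcommand{\qed}{\hfill $\square$\bigskip}
\newcommand{\pf}{{\noindent\bf Proof.\ \ }}
\newcommand{\step}{\medskip\noindent$\bullet$\ }
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\varphi}
\newcommand{\m}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\wh}{\widehat}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ann}{\operatorname{Ann}}

\title{Inertial endomorphisms of a module over a commutative Noetherian ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An endomorphism $\p$ of a module $M$ is inertial if $(X+\p X)/X$ has finite length for every submodule $X$. We characterize these endomorphisms for arbitrary modules over an arbitrary commutative Noetherian ring. Over $\Z$ this yields the structure theorem of Dardano and Rinauro. Our theorem also tells when the sections $(X+\p X)/X$ are all Artinian, all Noetherian, or all minimax. It implies that inertial endomorphisms commute modulo those with image of finite length. Over a Dedekind domain, and so for abelian groups, we also compute the supremum of the lengths of these sections up to a factor $3$, which is sharp for our formula.
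\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}.\\
\emph{Primary 13C05, 20K30, Secondary 13E10, 16S50}.

\section{Introduction and statement of main results}

A subgroup $X$ of an abelian group is \emph{inert} under an endomorphism $\p$ if it has finite index in $X+\p X$. The notion arises both in the study of groups whose subgroups are commensurable with their conjugates and in algebraic entropy (see the survey \cite{DDR}). After treating automorphisms in \cite{DR1}, Dardano and Rinauro determined the endomorphisms under which all subgroups are inert \cite[Theorem A]{DR2}. They later described the ring of these endomorphisms and solved the analogous problem for vector spaces \cite{DR3}, and they studied the related automorphism group \cite{DR4}. We know of no characterization beyond abelian groups and vector spaces. The proof in \cite{DR2} depends on basic subgroups and splitting theorems, which are unavailable already over $\Z[x]$.

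Let $R\ne0$ be a commutative Noetherian ring and $M$ any $R$-module. For an endomorphism $\p$ and a submodule $X$ of $M$, put
$$\Delta_\p(X):=(X+\p X)/X .$$
We call $\p$ \emph{inertial} if every $\Delta_\p(X)$ has finite length, and a \emph{power} endomorphism if every $\Delta_\p(X)$ is zero, that is, if $\p x\in Rx$ for all $x$. As for groups, the inertial endomorphisms form a ring $IE(M)$, and those with image of finite length form an ideal $F(M)$.

Theorem A below characterizes the members of $IE(M)$ with no further hypothesis on $R$ or $M$. We begin with two of its consequences. For $R=\Z$ they are contained in Corollary A and Theorems A and B of \cite{DR2}.

\medskip\noindent\textbf{Corollary A} \emph{The ring $IE(M)/F(M)$ is commutative. If $R/\m$ is finite for all maximal ideals $\m$, then any finitely many inertial automorphisms of $M$ generate a central-by-finite group.}

\medskip\noindent\textbf{Corollary B} \emph{If $M$ has a free submodule of infinite rank, then $IE(M)=R+F(M)$.}

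\medskip
The method also gives a quantitative result. Write $\wh R_\m$ for the completion of $R$ at a maximal ideal $\m$, and set $\wh M_\m:=M\otimes_R\wh R_\m$. Let $\ell$ denote length. The rank $\rk N$ of an $\wh R_\m$-module $N$ is the supremum of the minimal numbers of generators of its finitely generated submodules.

\medskip\noindent\textbf{Theorem B} {\it Let $\p$ be any endomorphism of a module $M$ over a Dedekind domain $R$. Choose $p_\m\in\m\setminus\m^2$ for each maximal ideal $\m$, and put
$$\delta(\p):=\sup_{X\le M}\ell(\Delta_\p(X)),\qquad
\rho(\p):=\sum_\m\sum_{e\ge0}\ \min_{\alpha\in\wh R_\m}\rk\big((p_\m^e\p-\alpha)\wh M_\m\big).$$
Then, infinite values being allowed,
$$\delta(\p)\le\rho(\p)\le3\,\delta(\p).$$
Both constants are best possible, already for finite abelian groups.}

\medskip
For an inertial endomorphism of a periodic abelian group, $\delta(\p)$ is finite by \cite[Proposition 5]{DR2}. Related upper bounds, in terms of a given decomposition of the group, are reported in \cite[Section 2]{DDR}. Theorem B supplies the converse direction, with a linear bound that does not depend on the group. In particular it is informative for finite groups, where every endomorphism is inertial.

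We come to the main theorem. A module is \emph{minimax} if it has a finitely generated submodule with Artinian quotient. Let $E(\m)$ be the injective hull of $R/\m$. The \emph{dual} $M^*_\m:=\operatorname{Hom}_R(M,E(\m))$ is an $\wh R_\m$-module, on which $\p$ induces the map $\p^*:f\mapsto f\p$. A localized module is always regarded as a module over the localized ring.

\medskip\noindent\textbf{Theorem A} {\it Endomorphisms $\p_1,\dots,\p_t$ of a module $M$ over a commutative Noetherian ring $R$ are all inertial if and only if there are a finitely generated submodule $V$ and a finite set $\sigma$ of maximal ideals such that each $\p=\p_i$ satisfies the following conditions:

\smallskip
i) for every maximal ideal $\m\notin\sigma$, the map $\p$ leaves $V_\m$ invariant and induces a power endomorphism of $(M/V)_\m$;

ii) for every $\m\in\sigma$, there is $\alpha\in\wh R_\m$ such that $(\p-\alpha)\wh M_\m$ is a minimax $\wh R_\m$-module;

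iii) for every non-maximal prime $\fp$ of $R$, the map $\p$ induces a power endomorphism of $M_\fp$;

iv) for every $\m\in\sigma$ and every non-maximal prime $\fq$ of $\wh R_\m$, the map $\p^*$ induces a power endomorphism of $(M^*_\m)_\fq$.

\smallskip\noindent
More precisely, the sections $\Delta_{\p_i}(X)$, for $X\le M$ and $1\le i\le t$, are

\smallskip
all minimax iff (i) and (ii) hold for some $V$ and $\sigma$;

all Artinian iff (i), (ii) and (iii) hold for some $V$ and $\sigma$;

all Noetherian iff (i), (ii) and (iv) hold for some $V$ and $\sigma$.}

\medskip
The last three equivalences appear to be new for abelian groups too. The hardest condition to obtain is (ii), because over a general ring a power endomorphism need not be a scalar (see \cite{HK}).

Over a Dedekind domain the four conditions give a direct decomposition. Let $Q$ be the field of fractions. For a set $\pi$ of maximal ideals, let $R^\pi$ be the ring of elements of $Q$ with no pole outside $\pi$. A \emph{multiplication} of a torsion module is the componentwise action of an element of $\prod_\m\wh R_\m$. For $R=\Z$ the next statement is \cite[Theorem A]{DR2}.

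\medskip\noindent\textbf{Corollary C} {\it Let $R$ be a Dedekind domain. Then $\p_1,\dots,\p_t$ are all inertial iff $M$ has a submodule $M_0$ of finite colength for which one of the following holds.

\smallskip\noindent
(a) Every $\p_i$ agrees on $M_0$ with an element of $R$.

\smallskip\noindent
(b) $M_0=B\oplus D\oplus C$ with invariant summands, and there are $q_1,\dots,q_t\in Q$ and a finite set $\pi_1$ of maximal ideals, containing the set $\pi$ of poles of the $q_i$, such that:

1) $B\oplus D$ is the $\pi_1$-torsion submodule of $M_0$, $B$ is bounded, and $D$ is Artinian and divisible with $D_\m=0$ for $\m\in\pi$;

2) $C$ is an $R^\pi$-module with a free $R^\pi$-submodule $W$ of finite rank, such that $C/W$ is torsion and $(C/W)_\m$ is divisible for $\m\in\pi_1$;

3) $\p_i=q_i$ on $W$, and $\p_i$ is a multiplication on each of $B$, $D$, $C/W$;

4) $\p_i=q_i$ on $D_\m$ whenever $(C/W)_\m\ne0$.}

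\medskip
Finally, we show that neither the power endomorphisms nor the Noetherian hypothesis can be removed from Theorem A.

\medskip\noindent\textbf{Proposition A} {\it 1) Over $\Z[a,b]$, Theorem A becomes false if in any one of (i), (iii), (iv) the power endomorphism is required to be a scalar.\\
2) Over a non-Noetherian local ring, (i)--(iv) need not imply that $\p$ is inertial.}

\section{Preliminaries and Terminology}

The letter $\m$ always denotes a maximal ideal, and Dedekind domains are not fields. A \emph{section} is a quotient of a submodule. We use the following standard facts freely; see \cite[\S18]{M} for Matlis duality and \cite{Z} for minimax modules.

A module $N$ supported at maximal ideals is the direct sum of its localizations $N_\m=\wh N_\m$. Each $N_\m$ then has the same submodules over $R$ as over $\wh R_\m$. An Artinian module is supported at finitely many maximal ideals.

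The module $E(\m)$ is Artinian, each of its elements is killed by a power of $\m$, and its endomorphism ring is $\wh R_\m$. The functor $M\mapsto M^*_\m$ is exact, and $M^*_\m$ is also the dual of $\wh M_\m$ over $\wh R_\m$. An element of $M$ is killed by all $f\in M^*_\m$ iff it vanishes in $M_\m$. Over $\wh R_\m$, duality preserves length and interchanges Artinian and Noetherian modules.

The class of minimax modules is closed under sections and extensions. A minimax module is countably generated and contains no infinite direct sum of non-zero modules. If it is supported at maximal ideals, then it is Artinian.

A complete Noetherian local ring $S$ is \emph{linearly compact}: a family of cosets of ideals has a common element as soon as every finite subfamily has one. To see this, let $E$ be the injective hull of the residue field. A coset $s+I$ defines the map $x\mapsto sx$ on $(0:_EI)$. By the finite intersection property these maps glue together, and the resulting map extends to some $\alpha\in\operatorname{End}(E)=S$. Then $\alpha-s\in\Ann(0:_EI)=I$ for each of the cosets.

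\begin{Lemma}\label{power}
1) Any two power endomorphisms of a module commute.\\
2) A power endomorphism of $M$ induces a power endomorphism of the $\wh R_\m$-module $\wh M_\m$.\\
3) Over a field or a complete discrete valuation ring $S$, every power endomorphism is a scalar.
\end{Lemma}

\pf (1) If $\p x=rx$ and $\psi x=sx$, then $\p\psi x=rsx=\psi\p x$.

(2) Any $z\in\wh M_\m$ lies in $\wh N_\m$ for a finitely generated $N\le M$. Since $\wh N_\m/\m^n\wh N_\m=N/\m^nN$, we have $\p z\in\wh R_\m z+\m^n\wh N_\m$ for all $n$. Krull's intersection theorem gives $\p z\in\wh R_\m z$.

(3) This is classical. Write a finitely generated submodule as $N=Sx\oplus N'$ with $\Ann x=\Ann N$, and let $\p x=\alpha x$. If $y\in N'$ and $\p(x+y)=\gamma(x+y)$, then $\gamma-\alpha$ kills $x$, hence also $y$, and so $\p y=\alpha y$. Thus $\p$ is a scalar on $N$. Now apply linear compactness to the cosets $\{\alpha\in S\mid\p z=\alpha z\}$, with $z$ ranging over the module.\qed

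\section{Power endomorphisms over a \emph{complete local} ring}

In this section $S$ is a complete Noetherian local ring, $E$ is the injective hull of its residue field, and $N^*:=\operatorname{Hom}_S(N,E)$. We prove the result that produces the scalar in condition (ii).

\begin{Prop}\label{scalar}
If $\p$ is a power endomorphism of an $S$-module $N$, then $(\p-\alpha)N$ is minimax for some $\alpha\in S$.
\end{Prop}

For $S$ finite-dimensional over a field, this follows from a theorem of Larson \cite{L}: an operator that agrees at each vector with some member of a finite-dimensional space of operators differs from one such member by an operator of finite rank. We replace the finiteness of dimension by the following lemma, whose statement is modelled on Lov\'asz's colourful Helly theorem for convex sets (see \cite{B}).

\begin{Lemma}\label{helly}
Let $\mathcal C_1,\mathcal C_2,\dots$ be families of cosets of ideals of $S$. Suppose that finitely many cosets taken from pairwise different families always have a common element. Then there is $\alpha\in S$ which, for all but finitely many $n$, belongs to every member of $\mathcal C_n$.
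\end{Lemma}

\pf Call \emph{thread} a sequence $\tau=(C_n)_{n\in J}$, where $J$ is an infinite set of indices and $C_n\in\mathcal C_n$. By linear compactness $[\tau]:=\bigcap_{n\in J}C_n$ is non-empty, so it is a coset of an ideal $I(\tau)$. Passing to a subthread can only enlarge $[\tau]$ and $I(\tau)$. Call $\tau$ \emph{stable} if $[\tau']=[\tau]$ for all its subthreads $\tau'$. Every thread has a stable subthread: as $S$ is Noetherian, we may take one whose ideal is maximal among those of the subthreads.

Let $\tau_1,\dots,\tau_k$ be stable. They have subthreads with pairwise disjoint index sets, and the union of these is a thread $\tau$. By stability,
$$[\tau_1]\cap\dots\cap[\tau_k]=[\tau]\ne\emptyset .$$
By linear compactness again, some $\alpha$ lies in $[\tau]$ for every stable $\tau$.

If infinitely many $\mathcal C_n$ had a member not containing $\alpha$, these members would form a thread. A stable subthread $\tau$ of it would have $\alpha\notin[\tau]$, a contradiction.\qed

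\noindent\textbf{Proof of Proposition \ref{scalar}.} Suppose that there is no such $\alpha$. For $x\in N$ and $f\in N^*$ put
$$C(x,f):=\{\alpha\in S\mid f(\p x)=\alpha f(x)\}.$$
This set is non-empty because $\p x\in Sx$, so it is a coset of $\Ann f(x)$.

\step\emph{There are finite sets $P_1,P_2,\dots\subseteq N\times N^*$ such that $\bigcap_{(x,f)\in P_n}C(x,f)=\emptyset$ for each $n$, and $f(x')=0$ whenever $(x,f)\in P_n$, $(x',f')\in P_{n'}$ and $n\ne n'$.}

Given $P_1,\dots,P_{n-1}$, let $V$ be the span of the elements occurring in them, and let $K$ be the intersection of the kernels of the maps occurring in them. Then $V$ is finitely generated and $N/K$ is Artinian. Suppose that $\alpha$ belongs to $C(x,f)$ for all $x\in K$ and all $f$ vanishing on $V$. Then $(\p-\alpha)K\le V$, so $(\p-\alpha)N$ is minimax, against our assumption. Hence these cosets have empty intersection. By linear compactness finitely many of them do, and we let $P_n$ consist of the corresponding pairs.

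\step\emph{The families $\mathcal C_n:=\{C(x,f)\mid(x,f)\in P_n\}$ satisfy the hypothesis of Lemma \ref{helly}.}

Take pairs $(x_1,f_1),\dots,(x_k,f_k)$ from pairwise different $P_n$. For $i\ne j$ we have $f_j(x_i)=0$, and hence $f_j(\p x_i)=0$. Choose $\alpha$ with $\p(\sum x_i)=\alpha\sum x_i$. Applying $f_j$ gives $\alpha\in C(x_j,f_j)$ for every $j$.

\medskip
By Lemma \ref{helly}, some $\mathcal C_n$ has non-empty intersection. This contradicts the choice of $P_n$.\qed

\section{Inertial endomorphisms over a \emph{Noetherian} ring}

Here we prove that the conditions of Theorem A are necessary. We obtain (ii) and (iv) at every maximal ideal, which will be useful later.

\begin{Prop}\label{nec}
Let $\p$ be an endomorphism of $M$.\\
1) If all $\Delta_\p(X)$ are minimax, then (i) holds for some $V$ and $\sigma$, and the conclusion of (ii) holds for every $\m$.\\
2) If all $\Delta_\p(X)$ are Artinian, then (iii) holds.\\
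3) If all $\Delta_\p(X)$ are Noetherian, then the conclusion of (iv) holds for every $\m$.
\end{Prop}

The reduction to power endomorphisms is made by the next lemma. The idea of building a bad submodule one generator at a time is taken from \cite[Proposition 5]{DR2}. We choose a map to an injective hull along with each generator, so that no structure theory of $M$ is needed.

\begin{Lemma}\label{VK}
If all $\Delta_\p(X)$ are minimax, then there are $V,K\le M$, with $V$ finitely generated and $M/K$ Artinian, such that
$$\p x\in Rx+V\qquad\mbox{for all }x\in K.$$
\end{Lemma}

\pf Suppose not. We choose $x_n\in M$ and $f_n:M\to E(\m_n)$ recursively. At stage $n$ put
$$V:=\sum_{i<n}(Rx_i+R\p x_i),\qquad K:=\bigcap_{i<n}(\ker f_i\cap\ker f_i\p).$$
As $M/K$ is Artinian, there is $x_n\in K$ with $\p x_n\notin Rx_n+V$. Hence, for a suitable $\m_n$, some $f_n$ kills $Rx_n+V$ but not $\p x_n$.

Now $f_j(x_i)=0$ for all $i,j$, while $f_j(\p x_i)\ne0$ exactly when $i=j$. For $X:=\sum Rx_i$, the map $y\mapsto(f_j(y))_j$ therefore induces an epimorphism
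$$\Delta_\p(X)\longrightarrow\bigoplus_jRf_j(\p x_j).$$
The target is not minimax, a contradiction.\qed

\noindent\textbf{Proof of Proposition \ref{nec}.} (1) Take $V$ and $K$ as in Lemma \ref{VK}, and let $\sigma$ be the support of $M/K$. For $\m\notin\sigma$ we have $K_\m=M_\m$. Thus $\p x\in R_\m x+V_\m$ for all $x\in M_\m$, which is a restatement of (i).

Since $\p(K\cap V)\le V$, the rule $x+V\mapsto\p x+V$, for $x\in K$, defines an endomorphism of $(K+V)/V$. It is a power endomorphism. Let $\m$ be arbitrary. By Lemma \ref{power}(2) and Proposition \ref{scalar}, there is $\alpha\in\wh R_\m$ such that $((\p-\alpha)\wh K_\m+\wh V_\m)/\wh V_\m$ is minimax. As $\wh V_\m$ is finitely generated and $\wh M_\m/\wh K_\m$ is Artinian, $(\p-\alpha)\wh M_\m$ is minimax.

(2) For each $x\in M$, the Artinian module $\Delta_\p(Rx)$ vanishes at every non-maximal prime.

(3) Let $f\in M^*_\m$ and $X:=\ker f$. The submodule $f(\p X)$ of $E(\m)$ is an image of $\Delta_\p(X)$. So it is finitely generated, and is killed by some $\m^n$. Given a non-maximal prime $\fq$ of $\wh R_\m$, choose $s\in\m^n$ whose image lies outside $\fq$. Then $sf\p$ vanishes on $\ker f$. By injectivity, $sf\p=\gamma f$ for an endomorphism $\gamma$ of $E(\m)$, that is, for some $\gamma\in\wh R_\m$. Hence $\p^*f=(\gamma/s)f$ in $(M^*_\m)_\fq$.\qed

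\section{Proofs of the main results}

\noindent\textbf{Proof of Theorem A.} A module has finite length iff it is Artinian and Noetherian. Condition (i) persists when $V$ and $\sigma$ are enlarged, so we may choose them to serve all the $\p_i$. Thus Proposition \ref{nec} gives necessity in every case.

For sufficiency, fix $\p=\p_i$ and $X\le M$, and put $Y:=\Delta_\p(X)$. Assume (i) and (ii).

\step\emph{There is a finitely generated $U\le Y$ such that $Z:=Y/U$ is Artinian and supported in $\sigma$. In particular, $Y$ is minimax.}

The submodule $U_0:=Y\cap((X+V)/X)$ is finitely generated, and (i) gives $(Y/U_0)_\m=0$ for $\m\notin\sigma$. For $\m\in\sigma$, the module
$$\wh Y_\m=(\wh X_\m+(\p-\alpha)\wh X_\m)/\wh X_\m$$
is minimax by (ii). As $\sigma$ is finite, we can enlarge $U_0$ to a finitely generated $U\le Y$ such that $\wh Z_\m$ is Artinian for all $\m\in\sigma$. By faithful flatness of $\wh R_\m$ over $R_\m$, the module $Z$ embeds in $\bigoplus_{\m\in\sigma}\wh Z_\m$. This proves the claim.

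\step\emph{If (iii) also holds, then $Y$ is Artinian.} Indeed, $Y$ is minimax and $Y_\fp=0$ for all non-maximal $\fp$.

\step\emph{If (iv) also holds, then $Y$ is Noetherian.}

Let $\m\in\sigma$ and $g\in Z^*_\m$. By injectivity, $g$ is induced by some $f\in M^*_\m$ with $f(X)=0$. For each non-maximal prime $\fq$ of $\wh R_\m$, condition (iv) gives $s\notin\fq$ with $sf\p\in\wh R_\m f$. Then $sf$ kills $X+\p X$, so $sg=0$. Hence the finitely generated $\wh R_\m$-module $Z^*_\m$ is supported at the maximal ideal, and has finite length. It follows that $Z$ has finite length, and so $Y$ is finitely generated.\qed

\noindent\textbf{Proof of Corollary A.} Apply Theorem A to $\p,\psi\in IE(M)$, and put $\theta:=\p\psi-\psi\p$. We use Lemma \ref{power}(1) with each of (i), (iii), (iv). By (iii), $\theta M$ is supported at maximal ideals. By (i), the sum of its components outside $\sigma$ lies in $V$, and so has finite length.

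Let $\m\in\sigma$, and let $\alpha,\beta$ be the scalars given by (ii) for $\p,\psi$. On $\wh M_\m$, the map $\theta$ is also the commutator of $\p-\alpha$ and $\psi-\beta$. So $(\theta M)_\m$ is minimax, hence Artinian. Its dual is isomorphic to $\theta^*M^*_\m$, which vanishes at all non-maximal primes by (iv). Thus $(\theta M)_\m$ has finite length, and $\theta\in F(M)$.

Now let the fields $R/\m$ be finite, and let $\Gamma$ be generated by inertial automorphisms $\p_1,\dots,\p_t$. Let $F$ be the sum of the images, and $N$ the intersection of the kernels, of the maps $\p_i\p_j-\p_j\p_i$. Both $F$ and $M/N$ are finite, so they are killed by an ideal $I$ of finite index.

Choose $r_i\in R$ congruent modulo $I\wh R_\m$, for each $\m\supseteq I$, to the scalar that Proposition \ref{nec}(1) attaches to $\p_i$. The images of $\p_i-r_i$ on $(0:_MI)$ and on $M/IM$ are minimax and killed by $I$, hence finite. Put
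$$M_1:=F+\sum_i(\p_i-r_i)(0:_MI),\qquad M_0:=N\cap\bigcap_i(\p_i-r_i)^{-1}(IM).$$
Then $M_1$ and $M/M_0$ are finite. Since $M_1\le(0:_MI)$ and $IM\le M_0$, both submodules are invariant under the $\p_i$. By finiteness they are invariant under $\Gamma$.

The generators commute on $M_0$ and on $M/M_1$. So $\gamma\mapsto\gamma-1$ maps $\Gamma'$ injectively into the finite set $\operatorname{Hom}_R(M/M_0,M_1)$. A finitely generated group with finite derived subgroup is central-by-finite.\qed

\noindent\textbf{Proof of Corollary B.} Clearly $R+F(M)\subseteq IE(M)$. Let $\p\in IE(M)$.

\step\emph{If $U,K\le M$ and both $U$ and $M/K$ are minimax, then $K$ has an element $e$ with $\Ann e=0$ and $Re\cap U=0$.} We call such an $e$ \emph{free from $U$}.

A free module of infinite rank is a direct sum of infinitely many free modules of infinite rank, and $U$ meets only finitely many of the summands non-trivially. So there is a free $F\le M$ of infinite rank with $F\cap U=0$. Write $F=\bigoplus F(\fp)$, where $\fp$ runs over the finitely many associated primes of $R$ and each $F(\fp)$ is free of infinite rank. Since $F(\fp)/\fp F(\fp)$ is not minimax, there is $e_\fp\in K\cap F(\fp)$ outside $\fp F(\fp)$. The coordinates of $e:=\sum e_\fp$ generate an ideal contained in no associated prime. Hence $\Ann e=0$.

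\step\emph{There is $r\in R$ such that $(\p-r)M$ is minimax.}

Take $V,K$ as in Lemma \ref{VK}, and read congruences modulo $V$. Choose $e\in K$ free from $V$, and let $\p e\equiv re$. Given $x\in K$, choose $e'\in K$ free from $V+Re+Rx$, and let $\p e'\equiv r'e'$. For $y\in\{e,x\}$ write $\p(y+e')\equiv s(y+e')$. Then $(s-r')e'\in V+Ry$, so $s=r'$ and $\p y\equiv r'y$. The case $y=e$ gives $r'=r$, and the case $y=x$ then gives $\p x\equiv rx$. Thus $(\p-r)K\le V$, and the claim follows.

\step\emph{The image $N$ of $\psi:=\p-r$ has finite length.}

Let $\psi x_1,\psi x_2,\dots$ generate $N$. As $M/\ker\psi$ is minimax, we can choose recursively $e_j\in\ker\psi$ free from $N+\sum_{i\le j}Rx_i+\sum_{i<j}Re_i$. Put $X:=\sum R(x_j+e_j)$. Then $\psi X=N$, and looking at the last non-zero coefficient of a linear combination shows that $X\cap N=0$. Therefore $N\simeq\Delta_\psi(X)=\Delta_\p(X)$.\qed

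For Corollary C we need one more lemma. Let $R$ be a Dedekind domain, $T$ the torsion submodule of $M$, and $\wh Q_\m$ the field of fractions of $\wh R_\m$. Put $H_\m:=M^*_\m\otimes_{\wh R_\m}\wh Q_\m$. If $\p$ is inertial, Proposition \ref{nec} and Lemma \ref{power}(3) give $\alpha\in\wh R_\m$ and $\beta\in\wh Q_\m$ such that $(\p-\alpha)\wh M_\m$ is minimax and $\p^*=\beta$ on $H_\m$.

\begin{Lemma}\label{ded}
With this notation:\\
1) if $\dim H_\m=\infty$, then $\beta=\alpha$ and $(\p-\alpha)\wh M_\m$ is finitely generated;\\
2) if $\dim H_\m<\infty$, then $T_\m$ is the direct sum of a bounded module and an Artinian divisible module;\\
3) if $M$ has a $\p$-invariant section $L\simeq E(\m)^n$ with $n\ge1$, then $\beta\in\wh R_\m$ and $\p=\beta$ on $L$.
\end{Lemma}

\pf (1) Put $N:=(\p-\alpha)\wh M_\m$, and let $U\le N$ be finitely generated with $N/U$ Artinian. The dual of $U$ is torsion, so $(\beta-\alpha)H_\m\simeq(N/U)^*\otimes\wh Q_\m$, which is finite-dimensional. Hence $\beta=\alpha$. It follows that the finitely generated module $(N/U)^*$ is torsion, and so $N/U$ has finite length.

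(2) If $E(\m)^n$ is a section of $M$, then $n\le\dim H_\m$. Thus the divisible part of $T_\m$ is Artinian. A reduced complement of it is bounded. Otherwise its basic submodules would be unbounded direct sums of cyclic modules, and these map onto $E(\m)^n$ for every $n$.

(3) The dual of $L$ is a non-zero free $\wh R_\m$-module and a $\p^*$-invariant section of $M^*_\m$. So $\p^*$ acts on it as $\beta$, which gives both assertions.\qed

\noindent\textbf{Proof of Corollary C.} Let the $\p_i$ be inertial. If $M$ has infinite torsion-free rank, then Corollary B gives (a). So let this rank be $r<\infty$. By (iii), $\p_i$ acts on $M\otimes Q$ as some $q_i\in Q$; we take $q_i=0$ if $r=0$. Take $V$ and $\sigma$ as in Theorem A, enlarge $\sigma$ to contain the set $\pi$ of poles, and put
$$\pi_1:=\{\m\in\sigma\mid\dim H_\m<\infty\}.$$

\step\emph{If $\m\in\pi$, then $\m\in\pi_1$ and $T_\m$ is bounded.}

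Let $q_i\notin R_\m$. The module $(M/T)_\m$ is stable under $q_i$, so it is a non-zero vector space over $Q$. Its dual is therefore a non-zero subspace of $H_\m$, on which $\p_i^*=q_i$. Thus for $\p_i$ we have $\beta=q_i\notin\wh R_\m$, and the claim follows from the three parts of Lemma \ref{ded}.

\step\emph{Choice of $B$ and $D$.}

Over a Dedekind domain, divisible submodules and bounded pure submodules are direct summands \cite{K}. So Lemma \ref{ded}(2) gives $M=B'\oplus D\oplus C'$, where $B'\oplus D$ is the $\pi_1$-torsion submodule, $B'$ is bounded, and $D$ is Artinian and divisible. By the previous step $D_\m=0$ for $\m\in\pi$. The submodule $D$ is fully invariant, and each $\p_i$ is a multiplication on it by Lemma \ref{ded}(3).

For $\m\in\pi_1$, let $\alpha_i$ be given by (ii) for $\p_i$. Then $(\p_i-\alpha_i)B'_\m$ is bounded and minimax, so it has finite length. Intersecting the kernels, we get $B$ of finite colength in $B'$ on which every $\p_i$ is a multiplication.

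\step\emph{Choice of $W$.}

Let $I$ be the product of the ideals in $\pi_1$. The projection of $\p_iC'$ to $B'\oplus D$ is isomorphic to $\Delta_{\p_i}(C')$, so some $I^n$ kills all these projections. Hence $C_1:=I^nC'$ is invariant. For $\m\in\pi_1$ the module $C'_\m$ is torsion-free of finite rank. It follows that $C'/C_1$ has finite length, and that $\p_i=q_i$ on $(C_1)_\m$ for these $\m$.

In particular $(C_1)_\m$ is a vector space over $Q$ for $\m\in\pi$. So the map $C_1\to C_1\otimes R^\pi$ is bijective at every maximal ideal. Thus $C_1$ is an $R^\pi$-module, and the $\p_i$ are $R^\pi$-linear on it. Take independent $a_1,\dots,a_r\in C_1$. The elements $(\p_i-q_i)a_j$ are torsion, so they become zero after we multiply the $a_j$ by a suitable non-zero element of $R$. Put $W:=\bigoplus R^\pi a_j$. Then $\p_i=q_i$ on $W$, and $G:=C_1/W$ is torsion with $G_\m=0$ for $\m\in\pi$.

\step\emph{Choice of $C$.}

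For $\m\in\pi_1$, the module $G_\m$ embeds in $(Q/R_\m)^r$, so it is Artinian. Let $L_\m$ be its divisible part. It has finite colength in $G_\m$, and $\p_i=q_i$ on it.

For $\m\notin\pi_1$, there are $\alpha_i\in\wh R_\m$ with $(\p_i-\alpha_i)\wh M_\m$ finitely generated. If $\m\in\sigma$, this is Lemma \ref{ded}(1). If $\m\notin\sigma$, then (i) and Lemma \ref{power} even give $(\p_i-\alpha_i)\wh M_\m\le\wh V_\m$. Let $L_\m$ be the common kernel of the $\p_i-\alpha_i$ on $G_\m$; it has finite colength. For almost all $\m$ we have $V_\m\le W_\m$, and hence $L_\m=G_\m$.

Define $C$ by $C/W:=\bigoplus L_\m$. Then $M_0:=B\oplus D\oplus C$ has finite colength and satisfies (1)--(3). If $D_\m$ and $L_\m$ are both non-zero, then $\p_i$ acts on them by the same scalar, by Lemma \ref{ded}(3). This gives (4).

\medskip
\emph{Conversely}, we may assume $M=M_0$, because $X\cap M_0$ has finite colength in $X$ for every $X\le M$. Case (a) is clear. In case (b) we apply Theorem A, with $\sigma:=\pi_1$ and with $V$ the $R$-span of a basis of $W$.

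Conditions (i) and (iii) follow from (3). For $\m\in\pi_1$, the module $\wh C_\m$ is torsion-free of finite rank, so $D_\m\oplus\wh C_\m$ is minimax. Thus (ii) holds, with $\alpha$ the scalar acting on $B_\m$.

It remains to see that $\p_i^*$ is a scalar on $H_\m=(D^*_\m\otimes\wh Q_\m)\oplus(C^*_\m\otimes\wh Q_\m)$. It is a scalar on the first summand and equals $q_i$ on the second. Suppose that both summands are non-zero. Then $\m\notin\pi$, so $W_\m$ is finitely generated and $W^*_\m$ is torsion. Hence $(C/W)_\m\ne0$, and the two scalars agree by (4).\qed

\noindent\textbf{Proof of Theorem B.} Over a discrete valuation ring with prime element $p$, rank does not increase on passing to sections and is subadditive on extensions. Moreover $\ell(N)=\sum_{e\ge0}\rk(p^eN)$ for every module $N$. Indeed, if either side is finite, then $N$ is a finite direct sum of cyclic torsion modules, for which the formula is clear.

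\step\emph{$\delta(\p)\le\rho(\p)$.}

Let $Y:=\Delta_\p(X)$. For every $\alpha\in\wh R_\m$, the module
$$p_\m^e\wh Y_\m=(\wh X_\m+(p_\m^e\p-\alpha)\wh X_\m)/\wh X_\m$$
is a section of $(p_\m^e\p-\alpha)\wh M_\m$. Hence $\ell(Y)=\sum_\m\sum_e\rk(p_\m^e\wh Y_\m)\le\rho(\p)$.

\medskip
For the other inequality we may assume $\delta(\p)<\infty$. Fix $\m$. We choose $x_i\in M$ and $f_i\in M^*_\m$ recursively. Given the first $k\ge0$ pairs, put
$$V_k:=\sum_{i\le k}(Rx_i+R\p x_i),\qquad K_k:=\bigcap_{i\le k}\ker f_i .$$
Among the pairs $(x,f)$ with $x\in K_k$ and $f(V_k+Rx)=0$, let $(x_{k+1},f_{k+1})$ be one that maximizes $\ell(Rf(\p x))$. Call the maximum $e_{k+1}=e_{k+1}(\m)$. It exists because $Rf(\p x)$ is an image of $\Delta_\p(Rx)$. By construction $e_1\ge e_2\ge\cdots$, and
$$f_j(x_i)=0\ \mbox{ for all }i,j,\qquad f_j(\p x_i)=0\ \mbox{ for }i<j.\eqno(*)$$

\step\emph{$\sum_\m\sum_ie_i(\m)\le\delta(\p)$.}

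Consider finitely many maximal ideals, and the first $n$ pairs for each. Multiply the elements $x_i$ belonging to $\m$ by an element of $R\setminus\m$ that lies in high powers of the other chosen ideals. This preserves $(*)$ and the lengths $e_i(\m)$. If the powers are high enough, all the chosen maps now vanish on the span $X$ of all the chosen elements.

For the pairs belonging to one ideal $\m$, put $X_j:=X+\sum_{i\le j}R\p x_i$. By $(*)$, $f_j$ maps $X_j/X_{j-1}$ onto a submodule of $E(\m)$ of length $e_j(\m)$. Hence $\ell(\Delta_\p(X)_\m)\ge\sum_{j\le n}e_j(\m)$. Summing over the chosen ideals proves the claim.

\step\emph{Fix $\m$ and $e\ge0$, and let $k$ be the number of indices $i$ with $e_i(\m)>e$. Then $\rk((p_\m^e\p-\alpha)\wh M_\m)\le3k$ for some $\alpha\in\wh R_\m$.}

The number $k$ is finite by the previous step. Write $V:=V_k$ and $K:=K_k$, and let $x\in K$. Since $e_{k+1}\le e$, every $f\in M^*_\m$ that kills $V+Rx$ also kills $p_\m^e\p x$. Thus $p_\m^e\p x\in R_\m x+V_\m$ in $M_\m$. As in the proof of Proposition \ref{nec}(1), $p_\m^e\p$ induces a power endomorphism of $((K+V)/V)_\m$. By Lemma \ref{power}, there is $\alpha$ with $(p_\m^e\p-\alpha)\wh K_\m\le\wh V_\m$. Now $\wh V_\m$ is generated by $2k$ elements, and $\wh M_\m/\wh K_\m$ embeds in $E(\m)^k$, which has rank $k$. The claim follows.

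\medskip
Summing over $\m$ and $e$, we obtain
$$\rho(\p)\le3\sum_\m\sum_{e\ge0}|\{i\mid e_i(\m)>e\}|=3\sum_\m\sum_ie_i(\m)\le3\,\delta(\p).$$

\step\emph{The constants are sharp.}

A non-zero nilpotent endomorphism of $(\Z/p\Z)^2$ has $\delta=\rho=1$. An endomorphism of $(\Z/p\Z)^3$ with irreducible characteristic polynomial has $\rho=3$. It has $\delta=1$, since $\ell(\Delta_\p(X))\le\min(\ell(X),3-\ell(X))$. Direct sums over distinct primes give both equalities with $\delta$ arbitrarily large.\qed

\noindent\textbf{Proof of Proposition A.} (1) We adapt the familiar non-reflexive algebra generated by a Jordan block of size $2$. For a commutative ring $S$, let $L(S):=S^4$. For $z=(u_1,u_2,w_1,w_2)$ put
$$az:=(0,0,u_1,u_2),\qquad bz:=(0,0,u_2,0),\qquad\p z:=(0,0,u_1,0).$$
Any product of two of these maps is zero, so $\p$ is an endomorphism of the $S[a,b]$-module $L(S)$. If $S$ is a field, then $\p$ is a power endomorphism: $\p z=az$ when $u_2=0$, and $\p z=(u_1/u_2)bz$ otherwise. It is not a scalar, because it is not an $S$-linear combination of $1,a,b$. Let $R:=\Z[a,b]$.

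For (i), take $M:=\bigoplus_pL(\Z/p\Z)$, on which $\p$ is a power endomorphism. For every finitely generated $V$ and almost all $p$, the localization of $M/V$ at $(p,a,b)$ is $L(\Z/p\Z)$.

For (iii), take $M:=L(\Z)$, whose localization at $(a,b)$ is $L(\Q)$. Each $\Delta_\p(X)$ is a finitely generated torsion abelian group, so $\p$ is inertial.

For (iv), put $\m:=(p,a,b)$. Let $M$ be the Matlis dual of the $\wh R_\m$-module $L(\Z_p)$, where $\Z_p$ is the ring of $p$-adic integers, and consider the endomorphism dual to $\p$. The only non-maximal prime in the support of $M^*_\m=L(\Z_p)$ is $(a,b)$, and the localization there is $L(\Q_p)$. Since $M$ is Artinian, Theorem A with $V=0$ and $\sigma=\{\m\}$ shows that the endomorphism is inertial. Moreover $\m$ belongs to every admissible $\sigma$. Otherwise, by (i) and duality, $\p$ would be a power endomorphism of a submodule of finite index in $L(\Z_p)$, hence of some $p^nL(\Z_p)\simeq L(\Z_p)$. But $\p z\notin\wh R_\m z$ for $z=(1,p,0,0)$.

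(2) Let $R:=k\oplus U$, where $U$ is an infinite-dimensional vector space over a field $k$ and $U^2=0$. This ring is complete, and $U$ is its only prime ideal. On $M:=R\oplus U$, the projection $\p$ onto $R$ has cyclic image. So (i)--(iv) hold with $\sigma=\{U\}$ and $\alpha=0$. However, for $X:=\{(u,u)\mid u\in U\}$ we have $\Delta_\p(X)\simeq U$, which has infinite length.\qed

\end{document}
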